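\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktoc=page]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Uniform Consistency in Nonparametric Mixtures\\ via Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
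\maketitle

\begin{abstract}
Aragam and Yang proved that a mixture of nonparametric regressions with Gaussian-convolution errors can be estimated uniformly consistently, even when the regression curves cross. We give a short and self-contained proof of their theorem. The observation behind it is that their hypotheses give the parameter class a compact closure, every point of which is still identified. A single minimum distance fit to the empirical characteristic function then recovers all parameters at once, with no density estimation, deconvolution inequality or clustering step. The argument also yields more. The regression functions converge in the supremum norm, the lower bound on the Fourier transform of the errors can be dropped, and the point at which the curves are separated need not be known. The companion theorem for mixtures without covariates follows in the same way.
\end{abstract}

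\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

When data are pooled from several groups and the group labels are lost, a mixture model is the usual means of recovering the groups. If the components are nonparametric, structural assumptions are needed before they are even determined by the law of the data \citep{aragam2020}. Estimating them uniformly over a class of models asks for more, because identifiable models can accumulate at one that is not identifiable. \citet{AY} found conditions under which uniform estimation is possible, and established it through a multi-stage construction. Our purpose is to show that their theorem has a much simpler proof.

The model is as follows. We observe $n$ independent copies of a pair $(X,Y)\in[a,b]\times\R$ with conditional density
\begin{align}\label{eq:model}
p(y\,|\,x)=\sum_{k=1}^K\lambda_k f(y-m_k(x)),\qquad f=\varphi_\sigma\ast G .
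\end{align}
Here $\varphi_\sigma$ is the $\mathcal N(0,\sigma^2)$ density and $G$ is a compactly supported probability measure with mean zero. The unknowns are the error density $f$, the weights $\lambda_k$ and the regression functions $m_k$. The weights are distinct, and the curves are far apart at one value of $x$, called a \emph{point of separation}. Elsewhere they may cross. The main result of \citet[Theorem~4.1]{AY} is that, under uniform versions of these assumptions, $f$, $\lambda_k$ and $m_k$ have uniformly consistent estimators, the errors in $f$ and $m_k$ being measured in $L^1$.

\paragraph*{Contributions}
We prove the following.
\begin{enumerate}
\item \emph{Mixed regression} (Section~\ref{sec:npmor}): We reprove the theorem of Aragam and Yang using only textbook facts. Our version omits their Fourier condition, allows the point of separation to be unknown, and controls $m_k$ in the supremum norm.
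\item \emph{Vanilla nonparametric mixtures} (Section~\ref{sec:npmix}): The same lemmas give their theorem for mixtures without covariates. In their paper this theorem is the hardest step toward the regression result. Here it is not needed for that purpose.
\item \emph{Generalizations} (Section~\ref{sec:gen}): A point of separation can be located from the data, which answers a question in \citet[Section~6.2]{AY}. Moreover, one estimator serves for all admissible classes, with $\sigma$ unknown.
\end{enumerate}

\paragraph*{Overview}
The proof has three steps.
\begin{enumerate}
\item Place the class inside a compact parameter set. This is possible because separation survives weak limits of $G$: the diameter of a support can drop in the limit, but cannot jump up.
\item Check that each point in the closure of the class is determined by the law of $(X,Y)$. The point of separation determines $G$. Cancelling $G$ determines $\sum_k\lambda_k\delta_{m_k(x)}$ for every $x$, and the distinct weights label its atoms.
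\item Choose the parameter whose characteristic function best fits the empirical one. By compactness, closeness of characteristic functions forces closeness of parameters, uniformly over the class.
\end{enumerate}
Section~\ref{sec:review} describes earlier work and what we take from it. Section~\ref{sec:model} sets up the parameter space, Sections~\ref{sec:npmor}--\ref{sec:gen} state the results, and Section~\ref{sec:discussion} notes the limits of the method. The proofs are in Appendix~\ref{sec:proofs}.

\vspace{0.2cm}
\noindent\textbf{Notation.}
For a compact interval $I$, $\mathcal P(I)$ is the set of probability measures on $I$ with the topology of weak convergence; it is compact and metrizable. For a compactly supported probability measure $G$ on $\R$ we write $D(G)=\diam(\supp G)$ and $M_G(t)=\int e^{tu}\,G(du)$. For $m=(m_1,\dots,m_K):[a,b]\to\R^K$ we write $\|m\|_\infty=\max_k\sup_x|m_k(x)|$. Lebesgue measure on $[a,b]$ is $\Leb$, and $\|\cdot\|_1$ is the norm of $L^1(\R)$.

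\section{Review of previous work}\label{sec:review}

We limit ourselves to work that bears on the proof. A broad survey is given in \citet[Section~2]{AY}.

\paragraph*{Nonparametric regression functions}
\citet{huang2013} treat Gaussian errors and curves that cross transversally. \citet{kitamura2018} obtain identifiability from conditional moment generating functions, which we also use. The closest work is \citet{AY}, to whom the model, the hypotheses and the theorem are due. Their proof begins with an $L^1$ analysis of a kernel estimator of $p(\cdot\,|\,x)$. At the point of separation, this estimator is projected onto finite Gaussian mixtures, and the resulting atoms are smoothed, thresholded and clustered. The curves are then fitted separately at each $x$. The analysis draws on the approximation results of \citet{ghosal2001}, the deconvolution bounds of \citet{nguyen2013}, and the comparisons of discrete measures in \citet{wu2020}. We know of no other proof of their theorem.

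We use none of these estimation steps. We do retain two ideas from their identifiability arguments: comparing the diameters of supports with the gaps between them, and labelling curves by their weights. In particular, Lemma~\ref{lem:cluster} below and its use in Proposition~\ref{prop:ident} condense the reasoning in their Proposition~3.4 and Theorem~6.6.

\paragraph*{Vanilla nonparametric mixtures}
Identifiability through separation was developed by \citet{aragam2020}. For two separated Gaussian convolutions, \citet{tai2023} determine the sample complexity of learning the components. \citet{zhang2025} prove posterior contraction rates for related mixtures, and \citet{AY2024} estimate latent components by nonparametric maximum likelihood. These results concern mixtures without covariates.

\paragraph*{Minimum distance estimation}
The principle that identification and continuity lead to consistent minimum distance estimators goes back to \citet{wolfowitz1957}. Compactness of a space of mixing measures was exploited by \citet{kiefer1956}, and \citet{deely1968} applied minimum distance to mixtures. \citet{lecam1960} and \citet{yatracos1985} relate uniform consistency to uniform continuity of the parameter as a function of the law. The characteristic function criterion is that of \citet{heathcote1977}. Lemma~\ref{lem:mde} is a standard statement of this kind, and we prove it for completeness. What we add is the observation that the hypotheses of Aragam and Yang bring their problem within its scope.

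\section{Model assumptions and identifiability}\label{sec:model}

\subsection{Model assumptions}

Fix $a<b$, $\sigma>0$ and $K\ge2$. (For $K=1$ everything below holds once the conditions on pairs of components are deleted.) A parameter is a tuple $\vt=(\pi,G,\lambda,m)$, where $\pi\in\mathcal P([a,b])$ is the law of $X$, $G$ is compactly supported with mean zero, $\lambda$ is a vector of positive weights with sum one, and $m:[a,b]\to\R^K$ is continuous. Let $P_\vt$ be the law of $(X,Y)$ under \eqref{eq:model}. Its characteristic function is
\begin{align}\label{eq:cf}
\psi_\vt(s,t)=e^{-\sigma^2t^2/2}\int e^{itu}\,G(du)\int e^{isx}\sum_{k=1}^K\lambda_ke^{itm_k(x)}\,\pi(dx).
\end{align}
Permuting the components does not change $P_\vt$. Following \citet[Remark~4.6]{AY}, we therefore number them in order of increasing weight. The separation of the curves at $x$ is
\begin{align}\label{eq:gap}
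\Delta_m(x)=\min_{j\ne k}|m_j(x)-m_k(x)|,\qquad\text{so that}\qquad |\Delta_m(x)-\Delta_{m'}(x)|\le2\|m-m'\|_\infty .
\end{align}

For $B\ge1$, let $\Theta_B$ be the set of parameters such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\supp G\subset[-B,B]$, and each $m_k$ is $B$-Lipschitz with $|m_k|\le B$;
\item\label{T2} $1/B\le\lambda_1\le\dots\le\lambda_K$;
\item\label{T3} $\max_x\Delta_m(x)\ge2D(G)+1/B$.
\end{enumerate}
Convergence in $\Theta_B$ means weak convergence of $\pi$ and $G$, convergence of $\lambda$, and uniform convergence of $m$. This topology is metrizable. Writing $f=\varphi_\sigma\ast G$ and $f'=\varphi_\sigma\ast G'$, we measure errors by
\begin{align}\label{eq:loss}
L(\vt',\vt)=\max\Big\{\|f'-f\|_1,\ \max_k|\lambda'_k-\lambda_k|,\ \|m'-m\|_\infty\Big\}.
\end{align}
Throughout, primes mark a second parameter and never a derivative.

\begin{lemma}\label{lem:compact}
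The space $\Theta_B$ is compact, $L$ is continuous on $\Theta_B\times\Theta_B$, and $\vt\mapsto\psi_\vt(s,t)$ is continuous on $\Theta_B$ for each $(s,t)$.
\end{lemma}

\subsection{Identifiability}

We say that $\vt$ is \emph{identified in} a set $\Theta$ if $\vt'\in\Theta$ and $P_{\vt'}=P_\vt$ imply $\vt'=\vt$. Separation enters through a pigeonhole argument.

\begin{lemma}\label{lem:cluster}
Suppose $\sum_{k=1}^K\lambda_kH_k=\sum_{k=1}^K\lambda'_kH'_k$, where all weights are positive and the $H_k,H'_k$ are compactly supported probability measures on $\R$. If
\begin{align*}
\min_{j\ne k}\dist(\supp H_j,\supp H_k)>\max_\ell D(H'_\ell),
\end{align*}
then the pairs $(\lambda'_k,H'_k)$ are a permutation of the pairs $(\lambda_k,H_k)$.
\end{lemma}

\begin{prop}\label{prop:ident}
A parameter $\vt\in\Theta_B$ is identified in $\Theta_B$ whenever
\begin{align}\label{eq:regular}
\supp\pi=[a,b],\qquad\lambda_1<\dots<\lambda_K,\qquad\Leb\{x:\Delta_m(x)=0\}=0 .
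\end{align}
\end{prop}

\begin{remark}
Theorem~3.1 of \citet{AY} assumes that the curves meet at only countably many points. That property can be lost in a uniform limit, so we work with null sets instead. Note also that the competitor $\vt'$ need not satisfy \eqref{eq:regular}. This lets the estimator search over all of $\Theta_B$.\qed
\end{remark}

\section{Uniformly consistent estimation of mixed regression}\label{sec:npmor}

Let $\U$ be a class of parameters with the following properties, where suprema and infima are over $\vt\in\U$:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $D(G)$, $\|m\|_\infty$ and the Lipschitz constants of the $m_k$ are bounded over $\U$;
\item\label{U2} $\inf\lambda_1>0$ and $\inf\min_{k<K}(\lambda_{k+1}-\lambda_k)>0$;
\item\label{U3} $\inf\,[\max_x\Delta_m(x)-2D(G)]>0$;
\item\label{U4} $\sup\Leb\{x:\Delta_m(x)\le\eta\}\to0$ as $\eta\downarrow0$;
\item\label{U5} there is $c>0$ such that $\pi\ge c\Leb$ for all $\vt\in\U$.
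\end{enumerate}
A measure $G$ with mean zero is supported in $[-D(G),D(G)]$. Hence \ref{U1}--\ref{U3} give $\U\subset\Theta_B$ for all large $B$.

\begin{thm}\label{thm:main}
Let $\U$ satisfy \ref{U1}--\ref{U5}, and fix $B$ with $\U\subset\Theta_B$. Let $\wh\vt_n=(\wh\pi_n,\wh G_n,\wh\lambda_n,\wh m_n)$ be the estimator \eqref{eq:mde} below with $\Theta=\Theta_B$, and put $\wh f_n=\varphi_\sigma\ast\wh G_n$. Then for every $\varepsilon>0$,
\begin{align*}
\sup_{\vt\in\U}\ \pr_\vt\Big(\max\Big\{\|\wh f_n-f\|_1,\ \max_k|\wh\lambda_{n,k}-\lambda_k|,\ \|\wh m_n-m\|_\infty\Big\}>\varepsilon\Big)\xrightarrow{n\to\infty}0 .
\end{align*}
\end{thm}

\begin{remark}\label{rem:compare}
This contains Theorem~4.1 of \citet{AY}, whose hypotheses are labelled (C1)--(C5).
\begin{itemize}
\item (C1) bounds $D(G)$, the $m_k$ and their derivatives, and so implies \ref{U1}.
\item (C2) is \ref{U2}, and (C5) is \ref{U4}.
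\item (C3) is \ref{U3} with $\max_x\Delta_m(x)$ replaced by $\Delta_m(x_0)$ for one known point $x_0$, and so implies \ref{U3}.
\item (C4) is a positive lower bound, uniform over the class, on the modulus of the Fourier transform of $G$. We do not use it.
\item They fix a design density that is bounded below and has a bounded derivative. The lower bound alone gives \ref{U5}.
\end{itemize}
Their conclusion follows from ours because $\|\wh m_{n,k}-m_k\|_{L^1[a,b]}\le(b-a)\|\wh m_n-m\|_\infty$.\qed
\end{remark}

\subsection{Construction of estimator}

We describe the estimator in a form that also covers Section~\ref{sec:npmix}. Let $\Theta$ be a nonempty compact metrizable space indexing laws $P_\vt$ on $\R^d$, whose characteristic functions $\psi_\vt(w)$ are continuous in $\vt$ for each $w$. Let $\|\cdot\|_\gamma$ be the $L^2$ norm for the standard Gaussian measure $\gamma$ on $\R^d$. By bounded convergence, $\vt\mapsto\psi_\vt$ is continuous in this norm, so its image is compact. We may therefore fix, before seeing the data, a finite list $N_n\subset\Theta$ such that every $\psi_\vt$ is within $n^{-1/2}$ of $\psi_{\vt'}$ for some $\vt'\in N_n$. Given independent observations $W_1,\dots,W_n$ from $P_\vt$, define
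\begin{align}\label{eq:mde}
\wh\vt_n=\argmin_{\vt'\in N_n}\|\psi_{\vt'}-\wh\psi_n\|_\gamma,\qquad\wh\psi_n(w)=\frac1n\sum_{j=1}^ne^{i\langle w,W_j\rangle}.
\end{align}
Ties go to the earliest entry in the list, so $\wh\vt_n$ is measurable. For mixed regression, $d=2$ and $W_j=(X_j,Y_j)$.

\begin{lemma}\label{lem:mde}
In this setting, let $\mathcal C\subset\Theta$ be a closed set whose points are all identified in $\Theta$. Let $L$ be a continuous function on $\Theta\times\Theta$ that vanishes on the diagonal. Then for each $\varepsilon>0$ there is $\delta>0$ such that, for all $n$,
\begin{align*}
\sup_{\vt\in\mathcal C}\ \pr_\vt\big(L(\wh\vt_n,\vt)\ge\varepsilon\big)\le\frac{3}{\delta\sqrt n}.
\end{align*}
\end{lemma}

\begin{remark}
For $\Theta=\Theta_B$, the list $N_n$ can be made up of finitely supported measures and piecewise linear curves, so that $\wh f_n$ is a finite Gaussian mixture. Indeed, such parameters are dense. On a fine grid, collapse the mass of $\pi$ and of $G$ in each cell to its barycenter, and interpolate $m$ linearly with one node at a maximizer of $\Delta_m$. This preserves the mean of $G$ and \ref{T1}--\ref{T3}.\qed
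\end{remark}

\subsection{Discussion of conditions}

Closedness of $\mathcal C$ is essential in Lemma~\ref{lem:mde}, and it is here that uniform consistency demands more than identifiability. For example, the pairs of curves $(x,-x)$ and $(|x|,-|x|)$ on $[-1,1]$ give different laws when $\lambda_1<\lambda_2$, but the same law in the limit $\lambda_1=\lambda_2=1/2$ \citep[Example~1]{AY}. Conditions \ref{U2}, \ref{U4} and \ref{U5} exclude such limits. Each keeps one of the three properties in \eqref{eq:regular} intact.

\begin{lemma}\label{lem:closure}
If $\U\subset\Theta_B$ satisfies \ref{U2}, \ref{U4} and \ref{U5}, then every point of its closure $\overline\U$ satisfies \eqref{eq:regular}.
\end{lemma}

Theorem~\ref{thm:main} is then Lemma~\ref{lem:mde} with $\mathcal C=\overline\U$.

\section{Uniformly consistent estimation of mixture models}\label{sec:npmix}

We now remove the covariate and let the components have different shapes. The observations have density
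\begin{align*}
\sum_{k=1}^K\lambda_kf_k(\cdot-\mu_k)=\varphi_\sigma\ast\sum_{k=1}^K\lambda_kH_k ,
\end{align*}
where $H_k$ is a compactly supported probability measure with mean $\mu_k$, and $f_k$ is the convolution of $\varphi_\sigma$ with the translate of $H_k$ that has mean zero. Let $\mathscr U$ be a class of parameters $(\lambda,H)$ such that
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} the $D(H_k)$ and $|\mu_k|$ are bounded over $\mathscr U$;
\item\label{V2} $\inf\min_k\lambda_k>0$;
\item\label{V3} $\inf\big[\min_{j\ne k}\dist(\supp H_j,\supp H_k)-\max_\ell D(H_\ell)\big]>0$.
\end{enumerate}
These are conditions (D1)--(D3) of \citet{AY}, with their bound on $\mu_k$ read as two-sided, as it is in their proof. By \ref{V3}, no point of one support lies in the convex hull of another. The hulls are thus disjoint intervals, and in this section we number the components from left to right. The following is their Theorem~5.1, with the permutation specified by this numbering.

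\begin{thm}\label{thm:mix}
Under \ref{V1}--\ref{V3}, there are estimators $\wh\lambda_{n,k}$, $\wh f_{n,k}$ and numbers $\varepsilon_n\to0$ such that
\begin{align*}
\sup_{\mathscr U}\ \pr\Big(\max_k\max\big\{|\wh\lambda_{n,k}-\lambda_k|,\ \|\wh f_{n,k}-f_k\|_1\big\}>\varepsilon_n\Big)\xrightarrow{n\to\infty}0 .
\end{align*}
\end{thm}

\section{Generalizations}\label{sec:gen}

\subsection{Locating a point of separation}

The estimator of Aragam and Yang takes a point of separation as input, and they leave open how to find one with a guarantee. With Theorem~\ref{thm:main}, such a point can be read off the fitted curves.

\begin{cor}\label{cor:x0}
In the setting of Theorem~\ref{thm:main}, let $\wh x_n$ be the smallest maximizer of $\Delta_{\wh m_n}$. Then $\pr_\vt\big(\Delta_m(\wh x_n)>2D(G)\big)\to1$ uniformly over $\vt\in\U$.
\end{cor}

\subsection{Unknown variance and unknown bounds}

The estimator in Theorem~\ref{thm:main} depends on $\sigma$, and depends on $\U$ through the single number $B$. Both inputs can be removed. Regard $\sigma$ as a fifth coordinate of $\vt$.

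\begin{thm}\label{thm:adapt}
There is a sequence of estimators $\widetilde\vt_n$, depending only on $K$ and $[a,b]$, with the following property. If $\U$ satisfies \ref{U1}--\ref{U5} and $0<\inf_\U\sigma\le\sup_\U\sigma<\infty$, then $\sup_{\vt\in\U}\pr_\vt(L(\widetilde\vt_n,\vt)>\varepsilon)\to0$ for every $\varepsilon>0$.
\end{thm}

\section{Discussion}\label{sec:discussion}

In both models, uniform consistency comes down to checking identifiability on the closure of the class. The only probabilistic tools are the variance of a sample mean and Markov's inequality.

The simplification has two costs. Compactness does not say how $\delta$ in Lemma~\ref{lem:mde} depends on $\varepsilon$, so we obtain no rate of convergence. The two theorems we reprove assert none, but the intermediate results of \citet{AY} give logarithmic bounds for the mixture components, and \citet{tai2023} give much sharper ones for two well-separated components. Also, the list $N_n$ is very large, and we make no claim of computational efficiency.

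\appendix

\section{Proofs}\label{sec:proofs}

\subsection{A guide to the proofs}

Appendices~\ref{app:3} and~\ref{app:4} contain the whole proof of Theorem~\ref{thm:main}. No result from the papers cited above is used. We need two consequences of weak convergence $G^{(r)}\to G$ of probability measures on a compact interval.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Each $u\in\supp G$ is a limit of points $u^{(r)}\in\supp G^{(r)}$, because every open neighborhood $O$ of $u$ has $\liminf_rG^{(r)}(O)\ge G(O)>0$. In particular, $D(G)\le\liminf_rD(G^{(r)})$.
\item\label{W2} The densities $\varphi_\sigma\ast G^{(r)}$ converge to $\varphi_\sigma\ast G$ pointwise, and hence in $L^1$ by Scheff\'e's lemma.
\end{enumerate}

\subsection{Proofs for Section~\ref{sec:model}}\label{app:3}

\subsubsection{Proof of Lemma~\ref{lem:compact}}

The curves allowed by \ref{T1} form a compact set by the Arzel\`a--Ascoli theorem. The spaces $\mathcal P([a,b])$ and $\mathcal P([-B,B])$ and the set of weights allowed by \ref{T2} are compact as well. Inside the product of these four sets, $\Theta_B$ is defined by $\int u\,G(du)=0$ and \ref{T3}. The first condition is closed by the definition of weak convergence. The second is closed by \eqref{eq:gap} and \ref{W1}. Thus $\Theta_B$ is compact.

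Continuity of $L$ follows from \ref{W2}. Along a convergent sequence in $\Theta_B$, the integrands in \eqref{eq:cf} are continuous and converge uniformly, while the measures converge weakly. Hence $\psi_\vt(s,t)$ converges.\qed

\subsubsection{Proof of Lemma~\ref{lem:cluster}}

Let $S_k=\supp H_k$ and $S'_\ell=\supp H'_\ell$. The support of the common mixture is $\bigcup_kS_k=\bigcup_\ell S'_\ell$. No $S'_\ell$ is wide enough to meet two of the $S_k$, so each $S'_\ell$ lies inside one of them. Each of the $K$ disjoint nonempty sets $S_k$ must then contain at least one of the $K$ sets $S'_\ell$, and so contains exactly one. Restricting the mixture to $S_k$ gives $\lambda_kH_k=\lambda'_\ell H'_\ell$ for that $\ell$. Comparing total masses gives $\lambda_k=\lambda'_\ell$, and then $H_k=H'_\ell$.\qed

\subsubsection{Proof of Proposition~\ref{prop:ident}}

Let $\vt'\in\Theta_B$ satisfy $P_{\vt'}=P_\vt$. The laws of $X$ agree, so $\pi'=\pi$. Put $V_x=\sum_k\lambda_k\delta_{m_k(x)}$, and define $V'_x$ likewise. For each real $t$, computing $\E[e^{tY}\,|\,X=x]$ under the two parameters gives
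\begin{align}\label{eq:mgf}
e^{\sigma^2t^2/2}M_G(t)M_{V_x}(t)=e^{\sigma^2t^2/2}M_{G'}(t)M_{V'_x}(t)
\end{align}
for $\pi$-almost every $x$. Both sides are continuous in $x$ and $\supp\pi=[a,b]$, so \eqref{eq:mgf} holds for all $x$ and $t$. A compactly supported measure is determined by its moment generating function. Therefore $G\ast V_x=G'\ast V'_x$ for every $x\in[a,b]$.

\emph{The error law.} This step uses only the last identity and the fact that $\vt,\vt'\in\Theta_B$. By symmetry we may thus assume $D(G')\le D(G)$. Let $x_0$ maximize $\Delta_m$. The measure $G\ast V_{x_0}$ is a mixture of $K$ translates of $G$. By \ref{T3}, the distance between any two of their supports is at least
\begin{align*}
\Delta_m(x_0)-D(G)>D(G)\ge D(G').
\end{align*}
The same measure is a mixture of $K$ translates of $G'$. By Lemma~\ref{lem:cluster}, $G'$ is a translate of $G$. Both have mean zero, so $G'=G$.

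\emph{The weights and curves.} Since $M_G>0$, we can now cancel in \eqref{eq:mgf} to get $V_x=V'_x$ for every $x$. Take any $x$ with $\Delta_m(x)>0$. Then $V_x$ has $K$ distinct atoms, so there is a permutation $\tau$ with $m'_k(x)=m_{\tau(k)}(x)$ and $\lambda'_k=\lambda_{\tau(k)}$ for all $k$. As $\lambda$ is strictly increasing and $\lambda'$ is nondecreasing, $\tau$ is the identity. By \eqref{eq:regular}, such $x$ are dense in $[a,b]$. Hence $\lambda'=\lambda$ and, by continuity, $m'=m$.\qed

\subsection{Proofs for Section~\ref{sec:npmor}}\label{app:4}

\subsubsection{Proof of Lemma~\ref{lem:mde}}

The set of pairs $(\vt',\vt)\in\Theta\times\mathcal C$ with $L(\vt',\vt)\ge\varepsilon$ is compact. Every such pair has $\vt'\ne\vt$, and so $P_{\vt'}\ne P_\vt$. Characteristic functions are continuous and determine the law, so the continuous function $\|\psi_{\vt'}-\psi_\vt\|_\gamma$ is positive on this set. Hence there is $\delta>0$ such that
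\begin{align}\label{eq:delta}
\vt'\in\Theta,\quad\vt\in\mathcal C,\quad L(\vt',\vt)\ge\varepsilon\quad\Longrightarrow\quad\|\psi_{\vt'}-\psi_\vt\|_\gamma\ge\delta .
\end{align}
Fix $\vt\in\mathcal C$ and let $R_n=\|\wh\psi_n-\psi_\vt\|_\gamma$. For each $w$, $\wh\psi_n(w)$ is an average of $n$ independent variables of modulus one with mean $\psi_\vt(w)$. Thus $\E_\vt R_n^2\le1/n$. By the choice of $N_n$ and \eqref{eq:mde},
\begin{align}\label{eq:fit}
\|\psi_{\wh\vt_n}-\wh\psi_n\|_\gamma\le R_n+n^{-1/2}.
\end{align}
It follows that $\E_\vt\|\psi_{\wh\vt_n}-\psi_\vt\|_\gamma\le2\E_\vt R_n+n^{-1/2}\le3n^{-1/2}$. Now apply \eqref{eq:delta} and Markov's inequality.\qed

\subsubsection{Proof of Lemma~\ref{lem:closure}}

Let $\vt^{(r)}\in\U$ converge to $\vt$. For each closed interval $I\subset[a,b]$, \ref{U5} gives $\pi(I)\ge\limsup_r\pi^{(r)}(I)\ge c\Leb(I)$, so $\supp\pi=[a,b]$. The lower bound on $\lambda_{k+1}-\lambda_k$ in \ref{U2} passes to the limit. Finally, \eqref{eq:gap} gives
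\begin{align*}
\{x:\Delta_m(x)=0\}\subset\big\{x:\Delta_{m^{(r)}}(x)\le2\|m^{(r)}-m\|_\infty\big\},
\end{align*}
and by \ref{U4} the measure of the right side tends to zero.\qed

\subsubsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:closure} and Proposition~\ref{prop:ident}, every point of $\overline\U$ is identified in $\Theta_B$. In view of Lemma~\ref{lem:compact}, we may apply Lemma~\ref{lem:mde} with $\Theta=\Theta_B$, $\mathcal C=\overline\U$ and the loss \eqref{eq:loss}. This proves the theorem.\qed

\subsection{Proofs for Section~\ref{sec:npmix}}

\subsubsection{Proof of Theorem~\ref{thm:mix}}

Let $\Theta$ be the set of $(\lambda,H)$ with $\lambda_k\ge1/B$, $\sum_k\lambda_k=1$, $H_k\in\mathcal P([-B,B])$, and
\begin{align*}
v-u\ge\max_\ell D(H_\ell)+1/B\qquad\text{whenever }j<k,\ u\in\supp H_j,\ v\in\supp H_k .
\end{align*}
By \ref{V1}--\ref{V3} we can fix $B$ so that $\mathscr U\subset\Theta$. The displayed condition is closed by \ref{W1}, so $\Theta$ is compact. The characteristic function $e^{-\sigma^2t^2/2}\sum_k\lambda_k\int e^{itu}H_k(du)$ is continuous in the parameter. So are the means $\mu_k$, hence the centered translates of the $H_k$, and hence, by \ref{W2}, the densities $f_k\in L^1$. The loss in the theorem is therefore continuous.

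If two points of $\Theta$ give the same law, cancelling the Gaussian factor shows that $\sum_k\lambda_kH_k=\sum_k\lambda'_kH'_k$. By symmetry assume $\max_\ell D(H'_\ell)\le\max_\ell D(H_\ell)$. Lemma~\ref{lem:cluster} shows that the components agree up to a permutation, which is the identity because both lists run from left to right. Thus Lemma~\ref{lem:mde} applies with $d=1$ and $\mathcal C=\Theta$. It provides $n_1<n_2<\cdots$ such that, for $n\ge n_r$ and every parameter, the loss exceeds $1/r$ with probability at most $1/r$. Take $\varepsilon_n=1/r$ for $n_r\le n<n_{r+1}$, and $\varepsilon_n=1$ for $n<n_1$.\qed

\subsection{Proofs for Section~\ref{sec:gen}}

\subsubsection{Proof of Corollary~\ref{cor:x0}}

Using \eqref{eq:gap} twice gives $\Delta_m(\wh x_n)\ge\max_x\Delta_m(x)-4\|\wh m_n-m\|_\infty$. The claim follows from \ref{U3} and Theorem~\ref{thm:main}.\qed

\subsubsection{Proof of Theorem~\ref{thm:adapt}}

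Add the coordinate $\sigma\in[1/B,B]$ to $\Theta_B$, and use $f'=\varphi_{\sigma'}\ast G'$ in \eqref{eq:loss}. Since $\varphi_\sigma$ depends continuously on $\sigma>0$ in the supremum norm, \ref{W2} and Lemma~\ref{lem:compact} still hold. In \eqref{eq:mgf}, the right side now has $\sigma'$ in place of $\sigma$. By compactness of the supports, the logarithms of the two sides are $\sigma^2t^2/2+O(t)$ and $(\sigma')^2t^2/2+O(t)$ as $t\to\infty$. Hence $\sigma'=\sigma$, and Proposition~\ref{prop:ident} still holds. Lemma~\ref{lem:closure} is unaffected.

For each positive integer $B\le n$ with $\Theta_B\ne\emptyset$, let $\wh\vt_{n,B}$ be the estimator \eqref{eq:mde} over $\Theta_B$. Let $\widetilde\vt_n=\wh\vt_{n,B}$ for the smallest such $B$ satisfying
\begin{align*}
\|\psi_{\wh\vt_{n,B}}-\wh\psi_n\|_\gamma\le2n^{-1/4},
\end{align*}
and let $\widetilde\vt_n$ be a fixed parameter if there is none.

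Given $\U$ and $\varepsilon$, choose an integer $B_0$ with $\U\subset\Theta_{B_0}$. Take $\delta$ from \eqref{eq:delta} with $\Theta=\Theta_{B_0}$ and $\mathcal C=\overline\U$. Let $n\ge B_0$ be large enough that $3n^{-1/4}<\delta$, and let $\vt\in\U$. Since $\E_\vt R_n^2\le1/n$, the event $R_n\le n^{-1/4}$ has probability at least $1-n^{-1/2}$. On this event, \eqref{eq:fit} shows that $B_0$ satisfies the displayed inequality. The sets $\Theta_B$ increase with $B$, so $\widetilde\vt_n\in\Theta_{B_0}$, and $\|\psi_{\widetilde\vt_n}-\psi_\vt\|_\gamma\le3n^{-1/4}<\delta$. By \eqref{eq:delta}, $L(\widetilde\vt_n,\vt)<\varepsilon$.\qed

\end{document}
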